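\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{The number of minimum-area triangles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem going back to Erd\H{o}s and Purdy asks how often the smallest non-zero area can occur among the triangles spanned by $n$ points. The answer is known to have order $n^2$ in every dimension. We determine it up to a linear error term in each dimension $d\geq4$, by showing that the maximum is
$$\left(1-\frac1d\right)n^2+O_d(n).$$
As a consequence, $n$ points in $\R^3$ span at most $\frac34n^2+O(n)$ triangles of minimum area. This improves the bound $n^2+O(n)$ of Dumitrescu, Sharir and T\'oth.
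\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a finite set which is not contained in a line. We call a triangle with vertices in $P$ \emph{minimal} if its area is the least positive area of such a triangle, and we write $T(P)$ for the number of minimal triangles. Collinear triples are allowed in $P$, but are not counted. Define
$$f_d(n):=\max\{T(P):P\subset\R^d,\ |P|=n\}.$$
The problem of estimating $f_2(n)$ was raised by Erd\H{o}s and Purdy \cite{EP} in 1971. Brass, Rote and Swanepoel \cite{BRS} proved that $f_2(n)=\Theta(n^2)$, and attention then turned to the leading constant and to higher dimensions. Dumitrescu, Sharir and T\'oth \cite{DST} showed that
$$\left(\frac6{\pi^2}-o(1)\right)n^2\leq f_2(n)\leq\frac23(n^2-n),$$
and that
\begin{equation}
f_3(n)\leq n^2+O(n).
\label{old}
\end{equation}
Dumitrescu and T\'oth \cite{DT} proved that $f_d(n)=\Theta_d(n^2)$ for all $d\geq2$, with a constant in the upper bound which grows rapidly with $d$. To our knowledge, the leading constant has not previously been found in any dimension.

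The main result of this paper, Theorem \ref{main}, states that
\begin{equation}
f_d(n)=\left(1-\frac1d\right)n^2+O_d(n)\qquad\text{for every }d\geq4.
\label{new}
\end{equation}

The lower bound comes from a prism. Take a regular simplex with unit edges in $\R^{d-1}$, and the $d$ lines through its vertices perpendicular to $\R^{d-1}$. On the $i$th line place $n_i$ points at consecutive distances $1/2$, where the $n_i$ sum to $n$ and are as equal as possible. A triangle which meets three of the lines has area at least $\sqrt3/4$. A triangle formed by two consecutive points of one line and any point of another has area $1/4$, and this is the minimum. Hence, for all $d\geq2$,
\begin{equation}
f_d(n)\geq\sum_{i=1}^d(n_i-1)(n-n_i)=\left(1-\frac1d\right)n^2-O_d(n).
\label{lower}
\end{equation}
Constructions of this kind appear in \cite{DST} and \cite{DT}. What is new in \eqref{new} is the upper bound. Since $\R^3\subset\R^4$, it also replaces the constant $1$ in \eqref{old} by $3/4$. We do not determine the constant for $d=2$ or $d=3$.

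Following \cite{DST}, we assign each minimal triangle to its longest side. After $O(n)$ triangles have been discarded, a segment receives at most two triangles, and if it receives two then they form a parallelogram. The task is then to show that many such parallelograms force many segments which receive nothing. The planar argument of \cite{DST} compares a line with the next parallel line. In higher dimensions a line may have many nearest parallel neighbours, exponentially many in $d$, and that comparison is too weak. We show that two parallel lines which are slightly too far apart to be neighbours span many segments which receive nothing, and that no such segment is counted twice. The weight-shifting argument of Motzkin and Straus \cite{MS} then reduces the number of neighbours to $d-1$.

Section 2 deals with the parallelograms, and Section 3 with the segments which receive nothing. The proof is elementary and self-contained.

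\section{The Longest Side}

Throughout, $P\subset\R^d$ is a non-collinear set of $n$ points, and implied constants depend only on $d$. Write $|x\wedge y|=(|x|^2|y|^2-\ip xy^2)^{1/2}$, and let
$$[a,b,c]:=|(b-a)\wedge(c-a)|$$
be twice the area of $abc$. We rescale $P$ so that minimal triangles have $[a,b,c]=1$. Thus every non-degenerate triangle in $P$ has $[a,b,c]\geq1$.

Suppose that $\{p,p+u\}$ is a side of a minimal triangle, and let $\ell$ be the line containing it. The third vertex is at distance $1/|u|$ from $\ell$, and we obtain the following two facts.
\begin{itemize}
\item[(F1)] Distinct points of $P\cap\ell$ are at distance at least $|u|$ from each other.
\item[(F2)] Every point of $P\setminus\ell$ is at distance at least $1/|u|$ from $\ell$.
\end{itemize}
By (F1), the vector $u$ is determined by $\ell$ up to sign. We say that $\ell$ has \emph{step} $\pm u$.

Call a minimal triangle \emph{exceptional} if its diameter is at most $100$, or if its vertices can be labelled $p,p+u,p+v$ with
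\begin{equation}
|u|\leq|v|\quad\text{and}\quad|\ip uv|\leq3\min\{1,|u|^2\}.
\label{exc}
\end{equation}
All other minimal triangles are \emph{ordinary}. A triangle congruent to an ordinary one is ordinary. The next lemma extends the linear bound for acute minimal triangles in the plane proved in \cite{DST}.

\begin{lemma}\label{few}
The set $P$ spans $O(n)$ non-degenerate triangles of diameter at most $100$, and $O(n)$ exceptional triangles. Every ordinary triangle is obtuse.
\end{lemma}

\begin{proof}
Let $p$ be a vertex of a non-degenerate triangle of diameter at most $100$, and let $x,y$ be distinct points of $P$ within distance $100$ of $p$. Some vertex $z$ of the triangle is off the line $xy$, so $1\leq[x,y,z]\leq200|x-y|$. Hence only $O(1)$ points of $P$ lie within distance $100$ of $p$. This proves the first assertion.

Now consider minimal triangles of diameter greater than $100$ which satisfy \eqref{exc}. For these, $|v|>50$ and $|u|^2|v|^2=1+\ip uv^2\leq10$, so that $|u|<0.002|v|$. Fix the vertex $q=p+v$. Divide the triangles into $O(1)$ classes so that, within a class, the unit vectors $v/|v|$ are at distance at most $0.1$ from each other. It suffices to show that each class has bounded size.

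Choose a triangle $p,p+u,q$ in the class with $|v|$ as large as possible. Let $\ell$ be the line through $p$ and $p+u$, and put $R=1/|u|$. Then $q$ is at distance $R$ from $\ell$, and $|v|\leq\sqrt{10}R$. Let $p',p'+u',q$ be any triangle in the class, and let $x\in\{p',p'+u'\}$. We can write
$$q-x=\lambda(v+e),\qquad0<\lambda\leq1.002,\qquad|e|\leq0.11|v|<0.35R.$$
As $x-p=(1-\lambda)v-\lambda e$, the distance from $x$ to $\ell$ is at most $(|1-\lambda|+0.35\lambda)R<R$. By (F2), both $p'$ and $p'+u'$ lie on $\ell$, and therefore $u'=\pm u$. By \eqref{exc}, the point $p'$ is within distance $3|u|$ of the foot of the perpendicular from $q$ to $\ell$. By (F1), there are at most seven such points. So the class has at most $14$ members.

Finally, take a minimal triangle which is not obtuse. Label it $p,p+u,p+v$, where $u$ is a shortest side and $p$ is an endpoint of that side nearest to the third vertex. Then $0\leq\ip uv\leq|u|^2/2$, and so
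$$1=|u|^2|v|^2-\ip uv^2\geq\tfrac34|u|^4.$$
Hence $|u|^2<2$, and \eqref{exc} holds.
\end{proof}

An ordinary triangle has a unique longest side $\{a,b\}$, and we call its third vertex an \emph{apex} of $\{a,b\}$. Let $\nu(a,b)$ be the number of apexes of $\{a,b\}$.

We use the following coordinates around a segment $ab$. Put $v=b-a$ and $h=1/|v|$. For $s\in\R$ and $\alpha\perp v$, write $(s,\alpha)$ for the vector $sv+h\alpha$. Then $|(s,\alpha)\wedge v|=|\alpha|$, and
\begin{equation}
|(s,\alpha)\wedge(t,\beta)|^2=|t\alpha-s\beta|^2+h^4|\alpha\wedge\beta|^2.
\label{wedge}
\end{equation}

\begin{lemma}\label{two}
If $x$ and $y$ are distinct apexes of $\{a,b\}$, then $x+y=a+b$. In particular, $\nu(a,b)\leq2$.
\end{lemma}

\begin{proof}
We have $h<1/100$. Write $x-a=(s,\alpha)$ and $y-a=(t,\beta)$, where $|\alpha|=|\beta|=1$ and $0<s,t<1$. After interchanging $a$ and $b$ if necessary, we may assume that $s+t\leq1$. If $s\leq3h^4$, then $u=x-a$ satisfies
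$$0<\ip uv\leq3h^2\leq3\min\{1,|u|^2\},$$
and $abx$ is exceptional. Thus $s>3h^4$, and likewise $t>3h^4$.

The points $a,x,y$ are not collinear, because $x$ and $y$ are distinct, are equally far from the line $ab$, and have $s,t>0$. Putting $c=\ip\alpha\beta$, we obtain from \eqref{wedge} that
\begin{equation}
1\leq[a,x,y]^2=(s+t)^2-(1+c)\big(2st-h^4(1-c)\big).
\label{rigid}
\end{equation}
Also $1\leq(s+t)^2+h^4$, by \eqref{wedge} again. So $\max\{s,t\}>1/3$, whence $st>h^4$, and the last bracket in \eqref{rigid} is positive. This forces $c=-1$ and $s+t=1$, which means that $x+y=a+b$.
\end{proof}

For $j=0,1,2$, let $N_j$ be the number of pairs $\{a,b\}\subset P$ with $\nu(a,b)=j$. By Lemmas \ref{few} and \ref{two},
\begin{equation}
N_0+N_1+N_2=\binom n2\qquad\text{and}\qquad T(P)=N_1+2N_2+O(n).
\label{count}
\end{equation}

We shall compare $N_2$ with $N_0$ through the lines which have a step. If $\ell$ has step $\pm u$ and $z-u,z,z+u\in P\cap\ell$, we call $(z,\pm u)$ a \emph{midpoint} on $\ell$. Let $g(\ell)$ be the number of midpoints on $\ell$. For distinct lines $\ell,\ell'$ with the same step $\pm u$, define
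$$\delta(\ell,\ell'):=|u|\operatorname{dist}(\ell,\ell').$$
By (F2), this is at least $1$. Call the two lines \emph{adjacent} if $\delta(\ell,\ell')=1$, and \emph{close} if $1<\delta(\ell,\ell')\leq1.94$. Finally, put
$$G:=\sum_\ell g(\ell),\qquad S:=\sum_\ell g(\ell)^2,\qquad A:=\sum_{\text{adjacent}}g(\ell)g(\ell'),\qquad C:=\sum_{\text{close}}g(\ell)g(\ell'),$$
where the last two sums are over unordered pairs of lines.

\begin{lemma}\label{par}
We have $N_2\leq A+N_1+\frac32G+O(n)$.
\end{lemma}

\begin{proof}
Each pair with $\nu=2$ is the long diagonal of a parallelogram, whose other vertices are its two apexes. The short diagonal cuts this parallelogram into two congruent minimal triangles. Call the parallelogram \emph{good} if these are ordinary. A triangle lies in at most three parallelograms, so by Lemma \ref{few} all but $O(n)$ of the $N_2$ parallelograms are good.

Consider a good parallelogram with long diagonal $ab$ and short diagonal $pq$. Its angle at $a$ is acute, whereas the triangle $apq$ is obtuse. We may therefore choose the labels so that $apq$ is obtuse at $p$. Then $p$ is an apex of $\{a,q\}$, and $q$ is an apex of $\{p,b\}$. We call $\{a,q\}$ and $\{p,b\}$ the \emph{long sides} of the parallelogram. Put $u=p-a=b-q$, so that $\ip{q-p}u>0$.

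Suppose first that both long sides have $\nu=2$. By Lemma \ref{two}, the points $q-u$ and $p+u$ belong to $P$. Hence $(p,\pm u)$ and $(q,\pm u)$ are midpoints on adjacent lines. These two midpoints determine the parallelogram, since the condition $\ip{q-p}u>0$ fixes the sign of $u$. So there are at most $A$ parallelograms of this kind.

Every other good parallelogram has a long side with $\nu=1$. Give it a unit charge, and let it divide this charge equally among its long sides with $\nu=1$. It remains to bound the total charge by $N_1+\frac32G+O(n)$.

Let $\sigma$ be a pair with $\nu(\sigma)=1$, with apex $z$ and difference vector $\pm w$. A good parallelogram with long side $\sigma$ contains $z$, and its other long side is $\{z,z+w\}$ or $\{z,z-w\}$. Thus $\sigma$ receives charge from at most two parallelograms. If it receives more than $1$, then both are present, $(z,\pm w)$ is a midpoint, and the excess over $1$ is
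$$\tfrac12\big|\{\epsilon\in\{1,-1\}:\nu(z,z+\epsilon w)=2\}\big|.$$
Pass this excess to the midpoint $(z,\pm w)$. The pairs now hold at most $N_1$ in total, and the lemma follows from the next claim.

\begin{claim}
The midpoints receive a total charge of at most $\frac32G+O(n)$.
\end{claim}

Fix a midpoint $(z,\pm w)$. Each half unit that it receives corresponds to a sign $\epsilon$ and a pair $\sigma$ as above. In the relevant parallelogram, the short diagonal joins $z$ to an apex $y$ of $\{z,z+\epsilon w\}$, and $\sigma=\{y,y-\epsilon w\}$. There are two choices for $\epsilon$ and at most two for $y$. So the midpoint receives at most $3/2$, unless all four choices occur, in which case it receives $2$.

Suppose that all four occur. Write the apexes of $\{z,z+w\}$ as $z+u$ and $z+c$, where $u+c=w$. Then the pairs
$$\sigma_1=\{z+u,z-c\}\qquad\text{and}\qquad\sigma_2=\{z+c,z-u\}$$
each have $z$ as their only apex. After discarding $O(n)$ midpoints, we may assume that the parallelogram with long diagonal $\{z,z+w\}$ is good. Choose the labels so that $\{z,z+u\}$ is one of its long sides. Then $(z,\pm u)$ is a midpoint, $z+c$ is an apex of $\{z,z+u\}$, and by reflection in $z$, the point $z-c$ is an apex of $\{z,z-u\}$.

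If $\nu(z,z+u)=2$, then $z+u-c\in P$ by Lemma \ref{two}. This point is the reflection of $z$ in the centre of $\sigma_1$, so it is a second apex of $\sigma_1$, a contradiction. Hence $\nu(z,z+u)=1$. Using $\sigma_2$, we find in the same way that $\nu(z,z-u)=1$. It follows that the midpoint $(z,\pm u)$ receives no charge. Moreover, it determines $(z,\pm w)$, because $z\pm c$ is the unique apex of $\{z,z\pm u\}$ and $w=u+c$.

Apart from $O(n)$ exceptions, we have matched the midpoints which receive $2$ with distinct midpoints which receive $0$. This proves the claim and the lemma.
\end{proof}

\section{Segments Without an Apex}

We now bound $N_0$ from below. The important feature of the next lemma is that the term $C$ has coefficient $1$.

\begin{lemma}\label{zero}
We have $N_0\geq\frac12(S+G)+C-O(n)$.
\end{lemma}

\begin{proof}
A line $\ell$ with $g(\ell)\geq1$ contains at least $g(\ell)+2$ points of $P$, and hence at least $\binom{g(\ell)+1}2$ pairs of non-consecutive points. By (F1), none of these pairs is a side of a minimal triangle. This gives $\frac12(S+G)$ pairs with $\nu=0$, each having a point of $P$ strictly between its endpoints.

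Next, let $(p,\pm u)$ and $(q,\pm u)$ be midpoints on close lines. There are $C$ such unordered pairs of midpoints. Choose the sign of $u$ so that $\ip{q-p}u\geq0$, and associate to them the points
$$a=p-u,\qquad b=q+u.$$
The triangle $apb$ is non-degenerate, has diameter $|b-a|$, and arises from $O(1)$ pairs of midpoints. By Lemma \ref{few}, we may discard $O(n)$ pairs of midpoints and assume that $|b-a|>100$.

Use the coordinates of \eqref{wedge}, with $v=b-a$, and write $u=(s,\alpha)$. Then $\delta:=|\alpha|=[a,p,b]$ lies in $(1,1.94]$. Since $\ip vu\geq2|u|^2>2s^2|v|^2$, we also have $0<s<1/2$.

Put $\rho=0.999$, so that $\delta<2\rho$. As $h<1/100$, identity \eqref{wedge} gives the following test. If $(s_1,\alpha_1)$ and $(s_2,\alpha_2)$ are two sides of a non-degenerate triangle in $P$, and $|\alpha_1\wedge\alpha_2|\leq16$, then
\begin{equation}
|s_2\alpha_1-s_1\alpha_2|>\rho.
\label{test}
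\end{equation}
The condition $|\alpha_1\wedge\alpha_2|\leq16$ holds in every application below. The lemma follows from two claims.

\begin{claim}\label{empty}
No point of $P$ lies strictly between $a$ and $b$, and $\nu(a,b)=0$.
\end{claim}

\begin{claim}\label{unique}
Different pairs of midpoints give different pairs $\{a,b\}$.
\end{claim}

Indeed, these provide $C-O(n)$ distinct pairs with $\nu=0$, none of which was counted in the first paragraph.

\medskip
\noindent\textit{Proof of Claim \ref{empty}.}
A point of $P$ strictly between $a$ and $b$ would split $apb$ into two non-degenerate triangles. This is impossible, since $[a,p,b]<2$.

Suppose that $y$ is an apex of $\{a,b\}$, and write $y-a=(t,\beta)$, with $|\beta|=1$ and $0<t<1$. We first check that $apy$, $bqy$ and $pqy$ are non-degenerate. If $y$ were on the line $ap$, then $y=a+u/\delta$, contrary to (F1). Similarly, $y$ is not on the line $bq$. If $y=p+\mu(q-p)$, then $\beta=(1-2\mu)\alpha$, so $0<\mu<1$. In that case $y$ would split $apq$ into two non-degenerate triangles, although $[a,p,q]=\delta<2$.

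Applying \eqref{test} to these three triangles gives
$$|t\alpha-s\beta|>\rho,\qquad|(1-t)\alpha+s\beta|>\rho,\qquad|(2t-1)\alpha+(1-2s)\beta|>\rho.$$
Put $m=|t-\frac12|\delta$. Square the first two inequalities and add them with weights $1-t$ and $t$. The cross terms cancel, leaving
\begin{equation}
\rho^2<s^2+t(1-t)\delta^2=s^2-m^2+\delta^2/4.
\label{avg}
\end{equation}
The third inequality gives $2m+1-2s>\rho$, that is, $s-m<0.0005$. Since $0<s<1/2$, it follows that $s^2-m^2<0.0005$. The right-hand side of \eqref{avg} is therefore less than $0.95$, a contradiction.

\medskip
\noindent\textit{Proof of Claim \ref{unique}.}
Suppose that $\{a,b\}$ arises from two different pairs of midpoints. Orient both steps from $a$ towards $b$, and write them as $u=(s,\alpha)$ and $u'=(t,\beta)$. Then
$$0<s,t<\tfrac12,\qquad1<|\alpha|,|\beta|<2\rho.$$
The points $a,b$ and the step determine the midpoints, so $u\neq u'$. As a line has only one step, $u$ and $u'$ are not parallel. Translate so that $a=0$. Then $P$ contains
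$$0,\quad u,\quad2u,\quad u',\quad v-u,\quad v-2u,\quad v-u',\quad v-2u'.$$

Suppose first that $\alpha$ and $\beta$ are parallel, so that the last term of \eqref{wedge} vanishes. Then
$$\gamma:=|t\alpha-s\beta|=[0,u,u']\geq1.$$
Both $t|\alpha|$ and $s|\beta|$ are less than $1$, so $\alpha$ and $\beta$ point in opposite directions, and $\gamma=t|\alpha|+s|\beta|$. By symmetry, assume that $|\alpha|\geq|\beta|$. Then $1\leq\gamma<|\alpha|<2$, and hence
$$[0,u,v-u']=|(1-t)\alpha+s\beta|=|\alpha|-\gamma$$
lies strictly between $0$ and $1$. This is impossible.

So $u,u',v$ are linearly independent, and we may now assume that $s\leq t$. The five triangles below are non-degenerate. By \eqref{test}, each vector on the right has length greater than $\rho$.
$$\begin{array}{lll}
\text{(i)}&0,\ u,\ u'&\qquad t\alpha-s\beta\\
\text{(ii)}&0,\ u,\ v-2u'&\qquad(1-2t)\alpha+2s\beta\\
\text{(iii)}&u,\ u',\ v-u&\qquad(1-2t)\alpha-(1-2s)\beta\\
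\text{(iv)}&u,\ u',\ v-2u&\qquad(1-3t)\alpha-(1-3s)\beta\\
\text{(v)}&2u,\ u',\ v-2u&\qquad(2-4t)\alpha-(1-4s)\beta
\end{array}$$
Add the squared lengths in (i) and (ii), with weights $2(1-2t)$ and $t$. The cross terms cancel, and we obtain
$$(2-3t)\rho^2<t(1-2t)|\alpha|^2+2s^2|\beta|^2<4\rho^2\big(t(1-2t)+2s^2\big).$$
Thus $8s^2>8t^2-7t+2\geq15/32$, and so $s>0.24$.

Since $|\alpha|,|\beta|<2\rho$, the absolute values of the two coefficients in each row sum to more than $1/2$. Rows (i), (iii) and (iv) give
$$\tfrac12<s+t<\tfrac34\qquad\text{and}\qquad|s-\tfrac13|+|t-\tfrac13|>\tfrac16.$$
These inequalities exclude both $t\leq1/3$ and $s\geq1/3$, so they imply that $t-s>1/6$. Now consider the coefficient sum $2-4t+|1-4s|$ in row (v). If $s\geq1/4$, it equals $1-4(t-s)<1/3$. If $s<1/4$, it equals
$$3-4(s+t)<\tfrac73-8s<\tfrac12.$$
Both cases are contradictory. This proves Claim \ref{unique}, and with it Lemma \ref{zero}.
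\end{proof}

The remaining ingredient is a form of the Motzkin--Straus argument \cite{MS}.

\begin{lemma}\label{shift}
If $d\geq3$, then $2A\leq(d-1)(S+2C)$.
\end{lemma}

\begin{proof}
It is enough to treat the lines with one given step $\pm u$, and then to sum over the steps. Project these lines onto $u^\perp$ and dilate by $|u|$. This gives a finite set $X\subset\R^{d-1}$ whose distances are the numbers $\delta(\ell,\ell')\geq1$. We show that the quadratic form
$$F(g):=(d-1)\Big(\sum_{x\in X}g_x^2+2\sum_{\text{close}}g_xg_y\Big)-2\sum_{\text{adjacent}}g_xg_y$$
is non-negative whenever all $g_x\geq0$.

Among the minimisers of $F$ subject to $g_x\geq0$ and $\sum g_x=1$, choose one with the smallest support $Y$. Suppose that $x,y\in Y$ are close. If we increase $g_x$ by $\theta$ and decrease $g_y$ by $\theta$, the coefficient of $\theta^2$ in $F$ is $(d-1)(1+1-2)=0$. We can therefore make one of the two weights vanish without increasing $F$, contrary to the choice of $Y$. So every distance in $Y$ is either $1$ or greater than $1.94$.

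We claim that each point of $Y$ is adjacent to at most $d-1$ others. Place the point at the origin, so that its neighbours in $Y$ are unit vectors. If the neighbours are pairwise adjacent, then together with the origin they form an equilateral set in $\R^{d-1}$. Such a set has at most $d$ points, as required.

Otherwise, there are non-adjacent neighbours $y,y'$. Any two non-adjacent neighbours have inner product less than $1-1.94^2/2<-\sqrt3/2$, so the angle between them exceeds $150^\circ$. A third neighbour $y''$ cannot make an angle of $60^\circ$ with both $y$ and $y'$. Say that it is not adjacent to $y'$. Then $\ip{y+y''}{y'}<-\sqrt3$, whereas $|y-y''|\geq1$ gives $|y+y''|\leq\sqrt3$. This is impossible, so in this case there are only $2\leq d-1$ neighbours.

For our minimiser, it follows that
$$2\sum_{\text{adjacent}}g_xg_y\leq\sum_{\substack{\text{adjacent}\\x,y\in Y}}(g_x^2+g_y^2)\leq(d-1)\sum_{x}g_x^2.$$
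Hence the minimum of $F$ is non-negative.
\end{proof}

\begin{theorem}\label{main}
For every fixed $d\geq4$,
$$f_d(n)=\left(1-\frac1d\right)n^2+O_d(n).$$
\end{theorem}

\begin{proof}
The lower bound is \eqref{lower}. For the upper bound, Lemmas \ref{shift} and \ref{zero} give
$$A\leq(d-1)\left(\tfrac12S+C\right)\leq(d-1)N_0-\frac{d-1}2G+O(n).$$
Since $(d-1)/2\geq3/2$, Lemma \ref{par} now yields
$$N_2\leq N_1+(d-1)N_0+O(n).$$
Combining this with \eqref{count}, and using $d+2\leq2(d-1)$, we find that
\begin{align*}
d\,T(P)&=dN_1+2N_2+2(d-1)N_2+O(n)\\
&\leq(d+2)N_1+2(d-1)N_0+2(d-1)N_2+O(n)\\
&\leq2(d-1)\binom n2+O(n).
\end{align*}
Dividing by $d$ completes the proof.
\end{proof}

Applying Theorem \ref{main} with $d=4$ and \eqref{lower} with $d=3$ gives the following.

\begin{corollary}
We have $\frac23n^2-O(n)\leq f_3(n)\leq\frac34n^2+O(n)$.
\end{corollary}

The hypothesis $d\geq4$ was used only in the two numerical comparisons in the proof of Theorem \ref{main}. To obtain the constant $2/3$ in three dimensions, one would need the stronger inequality $2N_2\leq N_1+4N_0+O(n)$, which we have not proved. We expect that the prism is optimal there too.

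\begin{conjecture}
We have $f_3(n)=\frac23n^2+O(n)$.
\end{conjecture}

\end{document}
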